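\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\grad}{{\rm grad}\,}
\newtheorem{theorem}{\bf Theorem}[section]

\begin{document}

\title{Involutes and submanifolds of $\mathbb{R}^{n}$ with finite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bessa, Jorge and Montenegro that a
complete submanifold $M$ of $\mathbb{R}^{n}$ with
$a(M)=\limsup\rho\,\vert\alpha\vert<1$ is proper and has finite topology. Here
$\rho$ is the intrinsic distance to a point and $\alpha$ is the second
fundamental form. The hypothesis bounds the speed of the involutes of
minimizing geodesics, and one application of the mean value inequality then
yields properness and the absence of distant critical points together. A
variant of the argument shows that $a(M)\leq 2.1$ is enough.
\end{abstract}

\section{Introduction}

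A complete minimal surface of finite total curvature in $\mathbb{R}^{n}$ is
conformally a compact surface with finitely many punctures, by the work of
Osserman \cite{osserman} and Chern--Osserman \cite{chern-osserman}. Anderson
\cite{anderson} found a counterpart for minimal submanifolds of higher
dimension. White \cite{white} and M\"uller--\v{S}ver\'ak \cite{muller-sverak}
studied the topology and the properness of surfaces with square integrable
second fundamental form, without assuming minimality.

Bessa, Jorge and Montenegro \cite{bjm} replaced the integral hypotheses by a
pointwise one. Let $\varphi:M\to\mathbb{R}^{n}$ be a smooth isometric immersion
of a complete connected $m$-manifold, with second fundamental form $\alpha$. Fix
$p\in M$, write $\rho={\rm dist}_{M}(p,\cdot)$, and put
$$a(M)=\limsup_{\rho(x)\to\infty}\rho(x)\,\vert\alpha(x)\vert,$$
with $a(M)=0$ for compact $M$. This is the number defined in \cite{bjm} by means
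of a compact exhaustion. Either the operator norm or the Hilbert--Schmidt norm
may be used, since we need only $\vert\alpha(v,v)\vert\leq\vert\alpha\vert$ for
unit vectors $v$. Their main result is the following.

\begin{theorem}[Bessa--Jorge--Montenegro]\label{theorem1}
If $a(M)<1$, then $\varphi$ is proper and $M$ is $C^{\infty}$-diffeomorphic to
the interior of a compact smooth manifold $\overline{M}$ with (possibly empty)
boundary.
\end{theorem}

The proof in \cite{bjm} has two parts. For properness, the Hessian of
$\vert\varphi\vert^{2}$ is bounded from below and integrated twice along
minimizing geodesics. To exclude distant critical points, a differential
equation for the angle between $\varphi$ and $TM$ is derived and solved along
the gradient lines of $\vert\varphi\vert$. Bessa--Costa \cite{bessa-costa} and
Brand\~ao--Gimeno \cite{brandao-gimeno} follow this plan in curved ambient
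spaces, and Gimeno--Palmer \cite{gimeno-palmer} exclude critical points by means
of the Hessian of the extrinsic distance. The shortest earlier route known to us
keeps the Hessian bound and the two integrations, and reads off the absence of
critical points from the first integration. Han \cite[Lemma 3.1]{han} argues in
this way for translating solitons, as do Fang--Man--Zhang \cite{fmz} for the
potential of a shrinking Ricci soliton, and the argument applies equally to
Theorem \ref{theorem1}.

The aim of this note is to prove Theorem \ref{theorem1} with no Hessian
estimate, no angle equation and only one integration. Unwind a taut string from
a minimizing geodesic issuing from $p$. The straight part of the string is
tangent to $M$ and grows at unit speed. Its free end, which traces the involute
of the geodesic, moves at speed at most $\rho\,\vert\alpha\vert$. When $a(M)<1$
the free end falls behind, so the position vector must have a large tangential
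part. Both conclusions follow from this one estimate.

The use of minimizing geodesics from $p$ is taken from \cite{bjm}, and the
formula for the speed of an involute is classical. That formula can be seen as a
vector analogue, along geodesics, of the angle equation in \cite{bjm}. For the
angle estimate see also Kasue--Sugahara \cite[proof of Lemma 4]{kasue-sugahara},
as quoted in \cite{brandao-gimeno}. The closing flow argument is the usual one
from Morse theory \cite[\S 3]{milnor}, and we write it out.

The same proof gives the second theorem of \cite{bjm}, which concerns the number
$$b(M)=\liminf_{\rho(x)\to\infty}\ \rho(x)^{2}
\min_{v\in T_{x}M,\ \vert v\vert=1}{\rm Ric}(v,v).$$

\begin{theorem}[Bessa--Jorge--Montenegro]\label{theorem2}
The conclusions of Theorem \ref{theorem1} hold if $\varphi$ is minimal and
$b(M)>-1$.
\end{theorem}

Working with the curve itself also shows that the constant $1$, at which the
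Hessian bound of \cite{bjm} stops being positive, is not the true threshold. Let
$a_{*}=2.107\ldots$ be the solution of $a\log a=\pi/2$.

\begin{theorem}\label{theorem3}
The conclusions of Theorem \ref{theorem1} hold if $a(M)<a_{*}$. They also hold
if $\varphi$ is minimal and $b(M)>-a_{*}^{2}$.
\end{theorem}

We have not found Theorem \ref{theorem3} in the literature, and we do not know
whether $a_{*}$ is optimal. Section \ref{sec2} contains the whole proof of
Theorem \ref{theorem1} and uses nothing from the later sections.

\section{Proof of Theorem \ref{theorem1}}\label{sec2}

\subsection{$\varphi$ is proper}\label{secProper}

Translate so that $\varphi(p)=0$, and write $\varphi^{\top}(x)$ for the
orthogonal projection of $\varphi(x)$ onto the tangent space at $x$. Since
$a(M)<1$, there are $c\in(0,1)$ and $R>0$ such that
\begin{equation}\label{eqDecay}
\rho(x)\,\vert\alpha(v,v)\vert\leq c
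\qquad\mbox{whenever }\rho(x)\geq R,\ v\in T_{x}M,\ \vert v\vert=1.
\end{equation}
Given $x$ with $\ell=\rho(x)\geq R$, take a unit speed minimizing geodesic
$\sigma:[0,\ell]\to M$ from $p$ to $x$, and put $\gamma=\varphi\circ\sigma$.
Then $\rho(\sigma(t))=t$ and $\gamma''=\alpha(\sigma',\sigma')$. Thus the
involute
$$I(t)=\gamma(t)-t\,\gamma'(t)$$
satisfies $\vert I'(t)\vert=t\,\vert\gamma''(t)\vert\leq c$ on $[R,\ell]$. As
$\vert I(R)\vert\leq 2R$, we get $\vert I(\ell)\vert\leq c\,\ell+2R$. But
$\varphi(x)=\ell\,\gamma'(\ell)+I(\ell)$, and $\gamma'(\ell)$ is a unit tangent
vector at $x$. Hence
\begin{equation}\label{eqMain}
\vert\varphi(x)\vert\ \geq\ \vert\varphi^{\top}(x)\vert\ \geq\ (1-c)\,\rho(x)-2R.
\end{equation}
This is trivially true when $\rho(x)<R$ as well. So the preimage of a compact
set under $\varphi$ is closed and bounded in the complete manifold $M$, and is
therefore compact.

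\subsection{$M$ is of finite topological type}\label{secTopology}

The proper function $f=\frac12\vert\varphi\vert^{2}$ has gradient
$\varphi^{\top}$. By (\ref{eqMain}) its critical points lie in a compact ball,
so for some $r>0$ there are none in $E=\{f\geq r\}$.

Let $\Sigma=f^{-1}(r)$, and let $\xi_{t}$ be the flow of
$\grad f/\vert\grad f\vert^{2}$, along which $f$ increases at unit rate. The
sets $f^{-1}([r,s])$ are compact, so the orbit of each point of $E$ exists for
all positive time, and exists backwards until it meets $\Sigma$. Therefore
$(y,t)\mapsto\xi_{t}(y)$ is a diffeomorphism $\Sigma\times[0,\infty)\to E$, with
inverse $x\mapsto(\xi_{r-f(x)}(x),f(x)-r)$. Choose a diffeomorphism
$h:[0,\infty)\to[0,1)$ equal to the identity near $0$. The map
$\xi_{t}(y)\mapsto\xi_{h(t)}(y)$ on $E$, extended by the identity on
$M\setminus E$, is a diffeomorphism from $M$ onto $\{f<r+1\}$. Since $r+1$ is a
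regular value, this set is the interior of the compact smooth manifold with
boundary $\overline{M}=\{f\leq r+1\}$. \hfill$\Box$

\section{Proof of Theorem \ref{theorem2}}\label{sec3}

Extend a unit vector $v=e_{1}$ to an orthonormal basis $e_{1},\ldots,e_{m}$ of
$T_{x}M$. When $\varphi$ is minimal, the Gauss equation gives, as in \cite{bjm},
$$-{\rm Ric}(v,v)=\sum_{i=1}^{m}\vert\alpha(v,e_{i})\vert^{2}
\geq\vert\alpha(v,v)\vert^{2}.$$
So for every $c>\sqrt{-b(M)}$ there is an $R$ for which (\ref{eqDecay}) holds.
If $b(M)>-1$ we may take $c<1$, and Section \ref{sec2} used the hypothesis only
through (\ref{eqDecay}). \hfill$\Box$

\section{Proof of Theorem \ref{theorem3}}

Under either hypothesis (\ref{eqDecay}) holds for some $c\in(0,a_{*})$ and
$R>0$. In the minimal case this follows from Section \ref{sec3}. Let $x$, $\ell$
and $\gamma$ be as in Section \ref{secProper}. On $[R,\ell]$ the curve $\gamma'$
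moves in the unit sphere with speed at most $c/t$. Hence the angle between
$\gamma'(t)$ and $\gamma'(\ell)$ is at most $\min\{\pi,\,c\log(\ell/t)\}$ for
$R\leq t\leq\ell$. Put
$$g(u)=\cos\big(\min\{\pi,\,c\log(1/u)\}\big),\qquad 0<u\leq 1.$$
Then $\langle\gamma'(t),\gamma'(\ell)\rangle$ is at least $g(t/\ell)$ on
$[R,\ell]$, and at least $-1\geq g(t/\ell)-2$ on $(0,R]$. Since $\gamma(0)=0$,
\begin{equation}\label{eqCos}
\vert\varphi^{\top}(x)\vert\geq\langle\gamma(\ell),\gamma'(\ell)\rangle
=\int_{0}^{\ell}\langle\gamma'(t),\gamma'(\ell)\rangle\,dt
\geq\kappa\,\rho(x)-2R,
\end{equation}
where, substituting $u=e^{-s}$,
$$\kappa=\int_{0}^{1}g(u)\,du
=\int_{0}^{\pi/c}e^{-s}\cos(cs)\,ds-e^{-\pi/c}
=\frac{1-c^{2}e^{-\pi/c}}{1+c^{2}}.$$
This number is positive exactly when $c\log c<\pi/2$, that is, when $c<a_{*}$.
So (\ref{eqCos}) is the estimate (\ref{eqMain}) with $\kappa>0$ in place of
$1-c$, and the rest of Section \ref{sec2} applies unchanged. \hfill$\Box$

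\end{document}
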